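# A short proof of the Li–Turaev theorem on heterodimensional cycles near symmetric homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Turaev proved that heterodimensional cycles appear in symmetric two-parameter unfoldings of a pair of homoclinic tangencies, under two extra inequalities on the multipliers. We give a short proof. The periodic orbit, its index and the non-transverse connection all come from one application of the Poincaré–Miranda theorem. The proof needs only one weaker inequality, which holds for the classical Lorenz equations.

## 1. Statement and background

Let $F_\varepsilon$ be a two-parameter $C^r$ family of diffeomorphisms of a manifold of dimension $D\ge3$, with $r=3,\dots,\infty,\omega$. Suppose that all $F_\varepsilon$ commute with a $C^r$ involution $R$, and that the following hold at $\varepsilon=\varepsilon^*$.

**(C1)** There is a periodic point $O=RO$ with simple real multipliers $\lambda,\gamma$ such that
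$$|\lambda_1|<|\lambda|<1<|\gamma|,\qquad |\lambda\gamma|>1,$$
where $\lambda_1$ has the largest modulus among the other multipliers. The map $DR(O)$ fixes the eigenvector of $\lambda$ and reverses that of $\gamma$.

**(C2)** $O$ has an orbit $\Gamma$ of quadratic homoclinic tangency, and hence a second one, $R\Gamma$.

**(C3)** $\Gamma$ is not in the strong stable manifold of $O$. Along $\Gamma$, the extended unstable manifold $W^{uE}$ (an invariant surface tangent at $O$ to the eigenplane of $\lambda,\gamma$) is transverse to the strong stable foliation of $W^s(O)$.

Assume also that the splitting parameter $\mu$ of $\Gamma$ and the modulus $\theta=-\ln|\lambda|/\ln|\gamma|$ are local coordinates in the parameter plane. Then $\varepsilon^*=(0,\theta^*)$ with $0<\theta^*<1$. We write $W^s(O),W^u(O)$ for the invariant manifolds of the orbit of the continuation of $O$.

**Theorem.** *Suppose that at $\varepsilon^*$*
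$$|\lambda_1|\,|\gamma|^{1/2}<|\lambda|.\tag{S}$$
*Then there are parameters accumulating on $\varepsilon^*$ at which $F_\varepsilon$ has a hyperbolic periodic point $Q$ of index 2 with*
$$W^u(O)\cap W^s(Q)\neq\emptyset,\qquad W^u(Q)\cap W^s(O)\ne\emptyset .$$
*The points $Q$ and $RQ$ lie on different orbits, so $F_\varepsilon$ has a symmetric pair of heterodimensional cycles through $O$.*

**Previous work.** Li and Turaev [LT, Theorem 1] obtained the symmetric pair of cycles under the condition
$$|\lambda_1|<\lambda^2\quad\text{and}\quad|\lambda|\,|\gamma|^{1/2}<1,\tag{C4}$$
which implies (S). Theirs is the only proof I know. Later results on the birth of cycles from tangencies require a non-real central multiplier [LLST] or a pre-existing blender [BDP].

**What is new.** The proof in [LT] takes twelve lemmas and an appendix. Ours takes three short lemmas and one construction.

- The symmetric normal form and the $C^2$ foliated extended unstable manifold of [LT] are replaced by the observation (2) and one induction (Lemma 1).
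- The preparation in [LT] uses up to three successive secondary tangencies and builds transverse homoclinic points. We use at most one secondary tangency and no transverse homoclinic points.
- We do not solve the orbit equations or derive a criterion for index 2. We ask for trace zero and check signs on the faces of a box.
- We need no strong stable foliation outside $W^s(O)$, and no absolute continuity.

The weaker hypothesis is a by-product. For the time-$t$ map of a flow with exponents $\operatorname{Re}\nu_1<\nu_0<0<\nu$, condition (S) reads $\operatorname{Re}\nu_1+\nu/2<\nu_0$. The classical Lorenz exponents, about $-22.83$, $-2.67$ and $11.83$, satisfy (S) but not (C4).

The geometric plan is due to [LT]: a secondary tangency to adjust signs, an orbit with two passages near $O$ of lengths $k,m$ with $\lambda^k$ comparable to $\gamma^{-m}$, and area expansion for the second connection.

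**Tools.** We use the stable manifold theorem, elementary topology, the local normal form in §2 (also the starting point of [LT]), and two classical facts.

*Poincaré–Miranda theorem* [M]. Let $f_1,\dots,f_N$ be continuous on a box in $\mathbb R^N$. Suppose each $f_i$ is $\le0$ on one of the two faces orthogonal to the $i$-th axis and $\ge0$ on the other. Then the $f_i$ have a common zero.

*Cone criterion.* Let $L$ be a linear automorphism of $\mathbb R^2\times\mathbb R^{D-2}$. Suppose $L^{-1}$ maps the nonzero vectors of the cone $\{(a,b):|a|\le\kappa|b|\}$ into its interior. Then $L$ has an invariant subspace of dimension $D-2$ in the cone, and an invariant plane meeting the cone only at $0$.

Estimates are uniform for parameters near the one under consideration. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $a\ll b$ if $a/b\to0$.

## 2. Near the saddle

Let $\tau$ be the period of $O$ and put $T=F_\varepsilon^{2\tau}$. From now on $\lambda,\gamma,\lambda_1$ are the multipliers of $T$, so $\lambda,\gamma>0$. This changes neither $\theta$ nor (S). By (S) and $\lambda\gamma>1$, we can fix $q,\beta$ with
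$$\max(|\lambda_1|/\lambda,\ \gamma^{-1})<q<\gamma^{-1/2},\qquad \max(\lambda,\ \gamma^{-1/2})<\beta<\lambda^{1/2}.\tag{1}$$

**Local normal form** ([GST, Lemmas 6 and 7], also recalled in [GLT]). There are coordinates $(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{D-2}$ centred at $O$ in which $DT(O)=\operatorname{diag}(\lambda,\gamma,A)$ and $T:(x,y,z)\mapsto(\bar x,\bar y,\bar z)$ has the properties below. The chart and its first two space derivatives are $C^1$ jointly in the point and $\varepsilon$.

- **(N1)** $W^s_{loc}=\{y=0\}$, and on it $\bar x=\lambda x$. The strong stable leaves are $\{x=\text{const},\,y=0\}$.
- **(N2)** $W^u_{loc}=\{x=0,\,z=0\}$. Along it $\partial\bar z/\partial(x,y)=0$, and $W^{uE}$ is tangent to $\{z=0\}$.
- **(N3)** For large $n$, any small data $(x_0,y_n,z_0)$ determine a unique orbit segment $(x_j,y_j,z_j)_{j=0}^n$ near $O$, and
$$x_n=\lambda^nx_0+o(\lambda^n),\qquad z_n=o(\lambda^n),\qquad y_0=\gamma^{-n}y_n+o(\gamma^{-n}).$$
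The remainders obey the same bounds after one or two differentiations in the data, or one in $\varepsilon$.

Choose a Euclidean norm for $z$ with $\|A\|<q\lambda$, and let $V=\{|x|,|y|,|z|\le\delta\}$ with $\delta$ small. Since the invariant manifolds are straight, a segment with data in $V$ satisfies
$$|y_j|\le\delta q^{n-j},\qquad |x_j|,|z_j|\le\delta\beta^j .$$

The involution need not be linear in these coordinates. We only need that, on $V$,
$$x\circ R=x+O(y),\qquad y\circ R=-\omega y,\quad\text{with }\omega\text{ continuous and positive}.\tag{2}$$
The second formula holds because $R$ preserves $\{y=0\}$ and $DR(O)$ reverses the $y$-axis. For the first, consider $\phi=x\circ R-x$ on $\{y=0\}$. It satisfies $\phi\circ T=\lambda\phi$ and $\phi(p)=O(|p|^2)$. Hence $\phi=\lambda^{-n}\phi\circ T^n=O(\lambda^{-n}\beta^{2n})\to0$.

For a vector $(\Delta x,\Delta y,\Delta z)$, put $u=|(\Delta x,\Delta y)|$ and $v=|\Delta z|$.

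**Lemma 1.** *Let $\delta$ be small. For every $K\ge1$ and all large $n$, the differences between two segments of length $n$ in $V$ satisfy*
$$u_n\le Kv_n\ \Longrightarrow\ u_0\le Kq^nv_0 .$$

*Proof.* Fix $\lambda'<\lambda$ and $\alpha>\|A\|$ with $\alpha<q\lambda'$. By (N1) and (N2), $\partial(\bar x,\bar y)/\partial z=O(y)$ and $\partial\bar z/\partial(x,y)=O(|x|+|z|)$. The mean value theorem gives
$$u_{j+1}\ge\lambda'u_j-C\delta q^{n-j}v_j,\qquad v_{j+1}\le\alpha v_j+C\beta^ju_j .$$
If $u_{j+1}\le Kq^{n-j-1}v_{j+1}$, it follows that
$$(\lambda'-CKq^{n-j-1}\beta^j)\,u_j\le(\alpha/q+C\delta)\,Kq^{n-j}v_j .$$
Take $\delta$ with $\alpha/q+C\delta<\lambda'$. As $n\to\infty$, $q^{n-j-1}\beta^j\to0$ uniformly in $0\le j<n$. So $u_j\le Kq^{n-j}v_j$, and backward induction finishes the proof. ∎

We fix such a $\delta$.

## 3. Folds and return maps

Let $G$ be $F_\varepsilon^l$ or $RF_\varepsilon^l$ for some $l\ge1$, and let $0<y^-<\delta$. Write
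$$g(t)=G(0,y^-+t,0)=(X,Y,Z)(t),\qquad f(t)=\partial_xG(0,y^-+t,0)=(a(t),c(t),\ast).$$
The curve $g$ lies in $W^u(O)$. Call $G$ a *fold* at the parameter $\varepsilon_0$ if, at $\varepsilon_0$, the points $M=g(0)$ and $RM$ lie in $\operatorname{int}V$, and at $t=0$
$$Y=Y'=0,\qquad X,\ X',\ Y'',\ c,\ \partial_\mu Y\ \text{ are all nonzero}.$$
We then write $M=(x^+,0,z^+)$ and $c=c(0)$. The function $J=aY'-cX'$ is the determinant of the $(x,y)$-block of $DG$, and $J(0)=-cX'(0)\neq0$.

The orbit $\Gamma$ gives a fold at $\varepsilon^*$, after changing the sign of $y$ if necessary. Indeed, (C2) gives $Y''\ne0$, (C3) says that $X\neq0$ and $J\ne0$, and $\partial_\mu Y\neq0$ because $\mu$ splits the tangency.

By (2), $RG$ is a fold whenever $G$ is, and it has the opposite sign of $Y''$. **We always choose $Y''<0$.** We also let $y^-$ depend on $\varepsilon$ so that $Y'(0)=0$, and rename $Y(0)$ as $\mu$. Then $(\mu,\theta)$ are still $C^1$ coordinates near $\varepsilon_0$. For small $\rho$ and $|t|\le\rho$, both $g(t)$ and $Rg(t)$ lie in $\operatorname{int}V$, $J(t)\neq0$, and
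$$\mu-Y(t)\asymp t^2,\qquad -Y'(t)\asymp t .$$

Let $B=\{w=(x,\eta,z):|x|,|z|\le\delta,\ |\eta|\le\rho\}$. Let $I_n(w)$ be the initial point of the segment with data $(x,y^-+\eta,z)$, and put
$$\sigma_n=I_n(B),\qquad H_n=GT^n,\qquad E_n=H_nI_n .$$
So $w$ is a coordinate on the strip $\sigma_n$, and $H_n$ is the return map. By (N3) and Taylor's formula,
$$I_n(w)=\big(x,\ \gamma^{-n}(y^-+\eta+o(1)),\ z\big),\qquad E_n(w)=g(\eta)+\lambda^n\big(xf(\eta)+o(1)\big),\tag{3}$$
with $o(1)$ in $C^2(B)$. The $\mu$-derivatives of $I_n$ and $E_n-g$ also tend to zero.

Since $J(0)\ne0$, near $(0,y^-,0)$ the map $G$ takes a chord or tangent vector of sizes $u,v$ to one with $\bar u\ge u/C-Cv$ and $\bar v\le C(u+v)$. Put $\kappa=1/(2C^2)$ and $K=2C^2+1$. Call a vector *steep* if $u\le\kappa v$, and call a plane *flat* if it contains no nonzero steep vector. Then
$$\text{if the image under }G\text{ is steep, then }u\le Kv.\tag{4}$$

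**Lemma 2.** *Let $\rho$ be small. The following hold uniformly as $n\to\infty$.*

*(a) If $p,p'\in\sigma_n$ and $H_np-H_np'$ is steep, then the coordinate differences of $p$ and $p'$ satisfy*
$$|\Delta x|=o(\gamma^{-n/2})|\Delta z|,\quad|\Delta y|=o(\gamma^{-n})|\Delta z|,\quad|\Delta\eta|+|H_np-H_np'|=o(1)|\Delta z|.\tag{5}$$
*In particular $p-p'$ is steep. The same holds for tangent vectors, so $DH_n$ takes flat planes to flat planes.*

*(b) On every flat plane at $I_n(w)$,*
$$H_n^*(dx\wedge dy)=(\lambda\gamma)^n\big(J(\eta)+o(1)\big)\,dx\wedge dy .$$

*Proof.* (a) By (4), $|\Delta\eta|\le u_n\le Kv_n$. Lemma 1 gives $|\Delta x|\le Kq^n|\Delta z|$, which by (1) is the first estimate. By (N3), $v_n=o(1)|\Delta w|$. Hence $|\Delta w|=O(|\Delta z|)$ and $u_n+v_n=o(1)|\Delta z|$. This gives the third estimate, and then (3) gives the second. For tangent vectors, let $p'\to p$.

(b) By (3), on a flat plane $dz$ is a bounded combination of $dx$ and $d\eta$. So on this plane
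$$dx\wedge dy=\gamma^{-n}(1+o(1))\,dx\wedge d\eta,\qquad dE_n=\lambda^n(f(\eta)+o(1))\,dx+(g'(\eta)+o(1))\,d\eta .$$
Take the wedge product of the first two components of $dE_n$. ∎

**Lemma 3.** *At $\varepsilon^*$, or at parameters $(\mu,\theta^*)$ arbitrarily close to it, there is a fold with $Y''<0$ and $cx^+>0$.*

*Proof.* Suppose the fold $G$ at $\varepsilon^*$ has $cx^+<0$. We show that $\hat G=H_nG$ works for large $n$. Fix $\theta=\theta^*$, and let $\mu$ range between $\frac12$ and $2$ times $|cx^+|\lambda(\varepsilon^*)^n$. In this range $\lambda^n=\lambda(\varepsilon^*)^n(1+o(1))$ and $\mu\asymp\lambda^n\gg\gamma^{-n}$.

The point $g(t)$ lies in $\sigma_n$, with middle coordinate $\eta$, when
$$Y(t)=y\big(I_n(X(t),\eta,Z(t))\big).$$
The right side is $O(\gamma^{-n})$ in $C^2$. So there are exactly two solutions $t=t_\pm(\eta,\mu)$, one of each sign, and $|t|\asymp|Y'(t)|\asymp\lambda^{n/2}$. Implicit differentiation gives
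$$t_\eta=\frac{\gamma^{-n}(1+o(1))}{Y'(t)}=o(\lambda^{n/2}),\qquad t_{\eta\eta}=O\Big(\frac{\gamma^{-n}+t_\eta^2}{\lambda^{n/2}}\Big)=o(1),\qquad t_\mu=O(\lambda^{-n/2}).$$
For either solution, consider the curve
$$\hat g(\eta)=\hat G(0,y^-+t,0)=E_n(X(t),\eta,Z(t))=(\hat X,\hat Y,\hat Z)(\eta).$$
By (3), $\hat g-g=O(\lambda^n)$ in $C^2$ and $\partial_\mu(\hat g-g)=o(1)$. So $\hat Y$ has a unique nondegenerate maximum, at $\eta=O(\lambda^n)$, with value $\mu+\lambda^n(cx^++o(1))$. This value vanishes for some $\mu$ in our range.

At that parameter, the values of $\hat g$, $\hat X_\eta$ and $\partial_\mu\hat Y$ at the maximum are close to $M$, $X'(0)$ and $1$. Since $t_\eta\ne0$, we may return to the variable $t$. All the fold conditions then hold, except possibly $\hat c\ne0$.

By (4), $DG$ takes the plane $dz=0$ to a flat plane. Lemma 2(b) therefore gives, at the tangency,
$$-\hat c\,\hat X_\eta/t_\eta=\hat J=(\lambda\gamma)^n\big(J(0)^2+o(1)\big)>0 .$$
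So $\hat c\neq0$. The solutions $t_\pm$ give opposite signs of $t_\eta$, hence of $\hat c$. One of them gives $\hat c\hat X>0$. ∎

## 4. Proof of the theorem

Fix a fold given by Lemma 3, normalized as in §3, at $\varepsilon_0=(0,\theta^*)$. It suffices to find the cycles at parameters accumulating on $\varepsilon_0$.

We look for a periodic orbit that stays near $O$ alternately for $k$ and $m$ steps. After the longer stay it passes close to the tip of the fold, which makes the trace vanish. We then use $\theta$ to bring its stable manifold to the height of the mirror tip $Rg(0)$.

Put $\omega_0=\omega(M)$. Since $cx^+>0$ and $y^->0$, we can fix $s_0$ such that, at $\varepsilon_0$, the function
$$\ell(s)=\omega_0\,cx^+\gamma^s-(1+\omega_0)y^-$$
satisfies $\ell(-s_0)<0<\ell(s_0)$. Let $k,m\to\infty$ with $m/k\to\theta^*$. Replace the parameter $\theta$ by $s\in[-s_0,s_0]$, where $\theta=(m-s)/k$, and put $h=\gamma^{-m}$. By the definition of $\theta$ and by (1),
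$$\lambda^k=\gamma^sh,\qquad\gamma^{-k}\ll h\ll\beta^{2m}\ll\lambda^m\ll\beta^m.\tag{6}$$

### Step 1. The box and the equations

Fix a small closed cube $\mathcal C\subset\{|x|,|z|<\delta\}$ centred at $(x^+,z^+)$. Shrink $\rho$ so that $(X,Z)(\eta)\in\operatorname{int}\mathcal C$ and $c(\eta)x>0$ for $|\eta|\le\rho$ and $(x,z)\in\mathcal C$. Fix $d$ with $\mu-Y(\eta)\le d\eta^2$.

The $2D+2$ unknowns are $\mu$, $s$ and $w_i=(x_i,\eta_i,z_i)$, $i=1,2$. They range over the box
$$(x_i,z_i)\in\mathcal C,\qquad|\eta_1|\le\beta^m\le\eta_2\le\rho,\qquad|\mu|\le2d\beta^{2m},\qquad|s|\le s_0 .$$
All parameters in this box tend to $\varepsilon_0$. We impose the $2D+1$ equations
$$E_k(w_1)-I_m(w_2)=0,\qquad E_m(w_2)-I_k(w_1)=0,\qquad\operatorname{tr}(L_2L_1)=0,\tag{7}$$
where
$$L_1=DI_m(w_2)^{-1}DE_k(w_1),\qquad L_2=DI_k(w_1)^{-1}DE_m(w_2).$$
Using (3) and (6), we pair each unknown other than $s$ with a component of (7) that has opposite signs on its two faces.

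- **$(x_2,z_2)$ and $(x_1,z_1)$.** The $(x,z)$-components of the first equation are $(X,Z)(\eta_1)-(x_2,z_2)+o(1)$. They change sign across $\mathcal C$. The second equation does the same for $(x_1,z_1)$.

- **$\mu$.** The $y$-component of the first equation is $Y(\eta_1)+O(h)$. It has the sign of $\mu$ when $\mu=\pm2d\beta^{2m}$.

- **$\eta_2$.** The $y$-component of the second equation is $Y(\eta_2)+\lambda^m(c(\eta_2)x_2+o(1))$. It is positive at $\eta_2=\beta^m$ and negative at $\eta_2=\rho$.

- **$\eta_1$.** Let $P=\operatorname{diag}(0,1,0)$. Then $DI_n^{-1}=\gamma^n(1+o(1))P+O(1)$, with a scalar $o(1)$, and $P\,DE_n=Y'(\eta)P+O(\lambda^n)$. Since $|Y'(\eta_2)|\gg\lambda^m$, we get
$$\gamma^{-m}L_1=(1+o(1))Y'(\eta_1)P+O(h),\qquad\gamma^{-k}L_2=Y'(\eta_2)(P+o(1)).$$
Therefore
$$\operatorname{tr}(L_2L_1)=\gamma^{k+m}\,Y'(\eta_2)\big[(1+o(1))Y'(\eta_1)+O(h)\big].\tag{8}$$
This has opposite signs at $\eta_1=\pm\beta^m$.

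Let $\Sigma$ be the compact set of solutions of (7). For a point of $\Sigma$, put $Q=I_m(w_2)$ and $Q'=I_k(w_1)$. Then $H_mQ=Q'$ and $H_kQ'=Q$. So $Q$ is a fixed point of $H=H_kH_m$, and $\operatorname{tr}DH(Q)=0$. As $R^2=\mathrm{id}$, we have $H=F_\varepsilon^N$ with $N=2l+2\tau(k+m)$.

On $\Sigma$, formula (8) gives $\eta_1=O(h)$, and the second equation gives $\eta_2\to0$. So $w_1$ and $w_2$ tend to the interior point $(x^+,0,z^+)$ of $B$. The first equation now gives
$$x(Q)=X(0)+O(h),\qquad y(Q)=(y^-+o(1))h,\qquad\mu=(y^--cx^+\gamma^s+o(1))h.\tag{9}$$

### Step 2. Every solution has index 2

By Lemma 2(a) and the cone criterion, $DH(Q)$ has an invariant flat plane and an invariant subspace of dimension $D-2$ strictly inside the steep cone. It contracts the latter by (5).

Let $\chi_1,\chi_2$ be the eigenvalues on the plane. The total trace is zero, so $|\chi_1+\chi_2|\le D-2$. If $|\chi_2|\le1$, then $|\chi_1\chi_2|\le D-1$. But $|\chi_1\chi_2|\asymp(\lambda\gamma)^{k+m}\to\infty$ by Lemma 2(b). So both eigenvalues lie outside the unit circle.

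### Step 3. The stable manifold of $Q$ crosses $V$

For $p=p_0\in\sigma_m$, put $p_1=H_mp_0$, $p_2=H_kp_1$, and so on alternately. Let $S$ be the set of $p$ such that the $p_j$ lie alternately in $\sigma_m$ and $\sigma_k$, and $p_{2j}\to Q$. It contains a small local stable manifold of $Q$, whose chords are steep. Applying Lemma 2(a) backwards, we see that (5) holds for $p_j,p'_j$ for all $j$ and all $p,p'\in S$.

In particular, $S$ is a graph $(x,y)=(\xi(z),\zeta(z))$ over a subset of the ball $|z|\le\delta$, with
$$\operatorname{Lip}\xi=o(h^{1/2}),\qquad\operatorname{Lip}\zeta=o(h).\tag{10}$$

We claim that this subset is the whole ball. Take $p'=Q$ in (5). The coordinates $(x,\eta)$ of $p$ are within $o(1)$ of those of $Q$. For $j\ge1$, all $w$-coordinates of $p_j$ are within $o(1)2^{-j}$ of those of $Q_j$. This has two consequences.

First, if $|z(p)|<\delta$, every $p_j$ is interior to its strip. So $S\cap\{|z|<\delta\}$ is open in the $(D-2)$-manifold $W^s(Q)$. Its projection to the $z$-space is open, by invariance of domain.

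Second, convergence in the definition of $S$ can be replaced by $|p_j-Q_j|\le2^{-j}$ for $j\geq1$. So $S$ is defined by conditions that are closed jointly in $p$ and the point of $\Sigma$.

The projection is thus nonempty, open and closed in the open ball, and the claim follows. Moreover, $\xi$ and $\zeta$ are jointly continuous in $z$ and the point of $\Sigma$, since their joint graph is compact.

### Step 4. For some solution, $W^u(O)$ meets $W^s(Q)$

The mirror curve $Rg=(\tilde X,\tilde Y,\tilde Z)$ lies in $W^u(O)\cap V$. By (2), $\tilde X=X+O(Y)$ and $\tilde Y=-\omega Y$, and $|\tilde X'|$ is bounded below for small $\rho$.

By (10), the function $\tilde X(t)-\xi(\tilde Z(t))$ is monotone, with slopes bounded away from zero. By (9) and (10), its value at $t=0$ is $o(h^{1/2})$. So it has a unique zero $t=o(h^{1/2})$, which depends continuously on the point of $\Sigma$. At this zero, define
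$$\Phi=\tilde Y(t)-\zeta(\tilde Z(t)).$$
The function $\Phi$ is continuous on $\Sigma$, and $\Phi=0$ means that $Rg(t)\in S\subset W^s(Q)$. Since $Y(t)=\mu+o(h)$, formulas (9) and (10) give
$$\Phi=-\omega_0\mu-y(Q)+o(h)=(\ell(s)+o(1))\,h.\tag{11}$$
So $\Phi<0$ where $s=-s_0$, and $\Phi>0$ where $s=s_0$.

By Tietze's theorem, extend $\Phi$ continuously to these two faces, keeping it $\le0$ and $\ge0$ respectively, and then to the whole box. The functions in (7) together with $\Phi$ now satisfy the hypotheses of the Poincaré–Miranda theorem. Their common zero is a point of $\Sigma$ with $W^u(O)\cap W^s(Q)\neq\emptyset$. By (11) it has $\mu<0$, so its parameter differs from $\varepsilon_0$.

### Step 5. $W^u(Q)$ meets $W^s(O)$

For $n\in\{k,m\}$, put
$$\Omega_n=\{p\in\sigma_n\cap\operatorname{int}V:\ y(H_np)>0\}.$$
On the faces $|\eta|=\rho$ we have $y\circ E_n=Y(\pm\rho)+o(1)<0$. So $\Omega_n$ is open, and its boundary in $\operatorname{int}V$ lies in $\{y\circ H_n=0\}\subset W^s(O)$. Hence a connected subset of $\operatorname{int}V$ that meets $\Omega_n$ and avoids $W^s(O)$ lies in $\Omega_n$. Its image under $H_n$ is again a connected subset of $\operatorname{int}V$ that avoids $W^s(O)$.

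Suppose that the unstable manifold $W$ of the fixed point $Q$ of $H$ avoids $W^s(O)$. Since $y(Q),y(Q')>0$, we have $Q\in\Omega_m$ and $Q'\in\Omega_k$. Apply the previous paragraph repeatedly to a small local unstable disc. This gives $W\subset\sigma_m$ and $H_mW\subset\sigma_k$.

The small disc has no nonzero steep chords or tangent vectors. By Lemma 2(a), neither do its iterates, so neither does $W$. Thus $W$ projects diffeomorphically onto a bounded, nonempty open subset of the $(x,y)$-plane. The map $H$ induces a diffeomorphism of this set onto itself. By Lemma 2(b) it multiplies area by at least 2, a contradiction.

### Step 6. The mirror cycle

Applying $R$ gives a cycle through $O$ and $RQ$. It remains to show that $RQ$ is not on the orbit of $Q$.

Take a small $R$-invariant neighbourhood of the orbit of $O$. In each period $N$, the orbit of $Q$ makes one stay there of length $2\tau k+O(1)$. Its other stays have length at most $2\tau m+O(1)$, and $k-m\to\infty$. If $RQ=F_\varepsilon^jQ$, the time shift by $j$ preserves this unique longest stay modulo $N$. Then $N$ divides $j$ and $RQ=Q$. This is impossible, since $y(Q)>0>y(RQ)$ by (2). ∎
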